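\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\inv}{^{-1}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\Rz}{^{\langle 0\rangle}}
\newcommand{\Ro}{^{\langle 1\rangle}}
\newcommand{\Lz}{_{\langle 0\rangle}}
\newcommand{\Lo}{_{\langle 1\rangle}}
\newcommand{\sH}{{}^{*}\!H}
\newcommand{\lH}{{}_{*}H}
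\newcommand{\act}{\triangleleft}

\begin{document}

\title{\bf Galois criteria for Hopf algebroids without integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B\subset A$ be an extension by a finitely generated projective Hopf
algebroid with a bijective antipode. B\"ohm characterized the Galois property
of such an extension by a list of Morita theoretic conditions, by way of a
Kreimer--Takeuchi type theorem. We give a short proof of both results.

The evaluation map of the dual comodule exhibits every relative Hopf module as
a quotient of a cofree one. If the canonical map is surjective, it follows at
once that $A$ is a generator. No use is made of integrals, of the Fundamental
Theorem of Hopf modules, or of projectivity of the regular comodule.

In two conditions of the original list, ``projective'' has to be read as
``finitely generated projective''. An example shows that they are otherwise
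strictly weaker than the Galois property.
\end{abstract}

\section{Introduction}

Let a Hopf algebra $H$ over a commutative ring $k$ coact on an algebra $A$,
with coinvariant subalgebra $B$. One calls $B\subset A$ a Galois extension when
the coaction induces a bijection $A\ot_BA\to A\ot_kH$. For finitely generated
projective $H$, Kreimer and Takeuchi \cite{KT} showed that this canonical map
is bijective as soon as it is surjective, and that $A$ is then a projective
$B$-module on both sides. Over a field, Cohen, Fischman and Montgomery
\cite[Theorem 1.2]{CFM} expressed the Galois property in terms of the action of
a smash product on $A$.

B\"ohm \cite{Galois} extended both theorems to finitely generated projective
Hopf algebroids with a bijective antipode. Her main result
\cite[Theorem 5.4]{Galois} lists ten conditions, five for each of the two
constituent bialgebroids. Its proof has three stages. First, the dual of $H$ is
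made into a Hopf module, and the Fundamental Theorem \cite{Integral} is applied
to it. The resulting integrals yield dual bases which show that $H$ is a
projective comodule. Second, a theorem of Schauenburg and Schneider \cite{SS}
on entwining structures is carried over to non-commutative base algebras. This
gives a Kreimer--Takeuchi type theorem \cite[Corollary 4.3]{Galois}. Third, the
Morita theory for corings of Caenepeel, Vercruysse and Wang \cite{CVW} is
invoked. The later account of the Kreimer--Takeuchi type theorem in
\cite{Survey} also rests on projectivity of the regular comodule, and we know
of no other route in this generality. The Frobenius case was treated separately
by B\'alint and Szlach\'anyi \cite{BSz}.

We replace the first two stages by one diagram. Let $R$ be the base algebra of
the right bialgebroid and $\sH$ the left $R$-dual of $H$. For every relative
Hopf module $M$ there are morphisms
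\[
(\sH\ot_RM)\ot_RH\ \xleftarrow{\ \ \psi\ \ }\ H\ot_R\sH\ot_RM
\ \xrightarrow{\ \ev\ot_RM\ }\ M ,
\]
of which the left one is bijective and the right one surjective. If the
canonical map is surjective, then the cofree object on the left is visibly
generated by its coinvariants, and hence so is $M$. Thus $A$ is a generator in
a category of modules, and the other conditions follow in a few lines. The only
imported results are the basic properties of antipodes and comodules stated in
Section~\ref{sec:prelim}.

The ingredients have precedents. Writing a relative Hopf module as a quotient
of a cofree one goes back to Doi \cite{Doi}, see also \cite{Schneider}. There
the quotient map comes from a total integral, whose existence is a hypothesis
on $A$. Tensoring with a dual object and then evaluating is a familiar device
in finite tensor categories \cite{EO}, and duals of comodules over Hopf
algebroids were constructed by Ph\`ung H\^o Hai \cite{Hai}. Our contribution is
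to combine the two ideas, in Lemma~\ref{lem:ev} and Proposition~\ref{prop:gen}.
Lemmas \ref{lem:psi}, \ref{lem:LR} and \ref{lem:morita} are known, and we prove
them so that the whole argument is on the page.

The statement of \cite[Theorem 5.4]{Galois} needs one correction. Its
conditions (b) and (b$'$) ask $A$ to be a projective $B$-module, whereas the
corresponding condition in \cite{CFM} also asks for finite generation.
Example~\ref{ex:counter} shows that, without finite generation, neither
condition implies any of the other nine. We therefore prove the theorem with
finite generation included. This yields every implication among the ten printed
conditions, except those which the example refutes.

Section~\ref{sec:ext} deals with the map $\psi$ and compares the two canonical
maps of a Hopf algebroid extension. Section~\ref{sec:KT} contains the main
argument and the Kreimer--Takeuchi type theorem. In Section~\ref{sec:Morita} we
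deduce the list of equivalent conditions and give the example.

\smallskip

All algebras are associative and unital, over a fixed commutative ring $k$. We
write $\M_T$ and ${}_T\M$ for the categories of right and left modules over an
algebra $T$. Summation is implicit in Sweedler's notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hopf algebroids}

We use the definition of \cite{BohmSz,Integral} and the notation of
\cite{Galois}. A Hopf algebroid $\calH$ is given by a left bialgebroid
$\calH_L=(H,L,s_L,t_L,\gamma_L,\pi_L)$, a right bialgebroid
$\calH_R=(H,R,s_R,t_R,\gamma_R,\pi_R)$ and an antipode $S$. The algebra $H$ is
an $L$-coring and an $R$-coring for the actions
\begin{equation}\label{eq:four}
l\cdot h\cdot l'=s_L(l)t_L(l')h,\qquad r\cdot h\cdot r'=h\,s_R(r')t_R(r).
\end{equation}
These are the actions meant whenever $H$ is a factor in a tensor product. The
coproducts are written $\gamma_L(h)=h\di\ot_Lh\dii$ and
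$\gamma_R(h)=h\ui\ot_Rh\uii$. They are unital and multiplicative, and they
satisfy
\begin{gather}
s_R(r)h\ui\ot_Rh\uii=h\ui\ot_Rt_R(r)h\uii,\label{eq:tak}\\
(\gamma_L\ot_RH)\gamma_R=(H\ot_L\gamma_R)\gamma_L,\qquad
(\gamma_R\ot_LH)\gamma_L=(H\ot_R\gamma_L)\gamma_R.\label{eq:mixed}
\end{gather}
The map $\theta=\pi_Rt_L:L\to R$ is an anti-isomorphism with $s_R\theta=t_L$.
The antipode is an algebra anti-homomorphism with $St_L=s_L$, $St_R=s_R$ and
\begin{equation}\label{eq:S}
S(h\di)h\dii=s_R\pi_R(h),\qquad h\ui S(h\uii)=s_L\pi_L(h),\qquad
\gamma_RS(h)=S(h\dii)\ot_RS(h\di).
\end{equation}
Each of these facts is an axiom or is contained in
\cite[Proposition 2.3]{Integral}.

\emph{From now on $S$ is bijective, and $H$ is finitely generated and
projective for each of the four actions in \eqref{eq:four}.} Applying $S\inv$
to the first two identities in \eqref{eq:S} gives
\begin{equation}\label{eq:Sinv}
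S\inv(h\dii)h\di=t_R\pi_R(h),\qquad h\uii S\inv(h\ui)=t_L\pi_L(h).
\end{equation}
The opposite Hopf algebroid $\calH\op=((\calH_R)\op,(\calH_L)\op,S\inv)$
satisfies the same assumptions.

\subsection{Comodules}

A right comodule $M$ of the $R$-coring $H$, with coaction
$\tau_R(m)=m\Rz\ot_Rm\Ro$, is called an $\calH_R$-comodule. It is an
$R$-bimodule, with the left action
\begin{equation}\label{eq:left}
rm=m\Rz\pi_R(s_R(r)m\Ro),
\end{equation}
and one has
\begin{equation}\label{eq:comod}
\tau_R(rmr')=m\Rz\ot_Rs_R(r)m\Ro s_R(r'),\qquad
rm\Rz\ot_Rm\Ro=m\Rz\ot_Rt_R(r)m\Ro .
\end{equation}
By \eqref{eq:left}, comodule maps are bimodule maps. The $\calH_R$-comodules
form a monoidal category \cite[Proposition 5.6]{Sch}. The coaction on
$V\ot_RM$ is $v\ot m\mapsto v\Rz\ot m\Rz\ot v\Ro m\Ro$, and the unit is $R$
with coaction $s_R:R\to H\cong R\ot_RH$. The same facts, applied to
$(\calH_L)\op$, describe the right $\calH_L$-comodules. For these we write
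$\tau_L(m)=m\Lz\ot_Lm\Lo$.

An \emph{$\calH$-comodule} $M$ carries a coaction of each kind, subject to
$l\cdot m\cdot l'=\theta(l')m\theta(l)$ and
\begin{equation}\label{eq:compat}
(\tau_R\ot_LH)\tau_L=(M\ot_R\gamma_L)\tau_R,\qquad
(\tau_L\ot_RH)\tau_R=(M\ot_L\gamma_R)\tau_L .
\end{equation}
In particular $\tau_L(mr)=m\Lz\ot_Lm\Lo s_R(r)$. By \eqref{eq:mixed}, the
\emph{cofree} comodule $N\ot_RH$ on a right $R$-module $N$ is an
$\calH$-comodule, with coactions $N\ot_R\gamma_R$ and $N\ot_R\gamma_L$.

\subsection{Dual rings}\label{ss:dual}

Let $D$ be a coring over an algebra $T$, with a finite dual basis $(d_j,f_j)$
as a left $T$-module. Then ${}^*\!D={}_T\Hom(D,T)$ is a $T$-ring, with product
$(f*g)(d)=g(d\ui f(d\uii))$ and right $T$-action $(ft)(d)=f(d)t$. The formulas
\[
m\act f=m\Rz f(m\Ro),\qquad m\Rz\ot_Tm\Ro=\sum_j(m\act f_j)\ot_Td_j
\]
identify the category of right $D$-comodules with that of right
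${}^*\!D$-modules \cite[Section 19]{BW}. In particular ${}^*\!D$ is itself a
$D$-comodule, and its coaction satisfies
\begin{equation}\label{eq:regular}
f\Rz(d)\,f\Ro=\sum_j(f*f_j)(d)\,d_j=d\ui f(d\uii).
\end{equation}

\section{Hopf algebroid extensions}\label{sec:ext}

We fix an \emph{$\calH$-comodule algebra} $A$. This is an $R$-ring and an
$\calH$-comodule, for the same $R$-bimodule structure, whose two coactions are
unital and multiplicative. For an $\calH_R$-comodule $M$ put
$M\co=\{m\in M\mid\tau_R(m)=m\ot_R1\}$, and let $B=A\co$. Then $B\subset A$ is
called an \emph{$\calH$-extension}.

A \emph{relative module} is a right $A$-module $M$ in the monoidal category of
$\calH_R$-comodules, so that $\tau_R(ma)=m\Rz a\Rz\ot_Rm\Ro a\Ro$. The category
of relative modules is denoted by $\M^H_A$. If $M$ is a relative module, then
so are
\begin{itemize}
\item the tensor product $V\ot_RM$ with any $\calH_R$-comodule $V$, where $A$
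acts on the factor $M$;
\item the cofree comodule $M\ot_RH$, with the action
$(m\ot h)a=ma\Rz\ot ha\Ro$.
\end{itemize}

For comodule algebras, the inverse in the next lemma is the one in
\cite[Lemma 4.1]{Galois}. For general comodules compare \cite{CGK,HS}.

\begin{lemma}\label{lem:psi}
For every $\calH_R$-comodule $M$, the map
\[
\psi_M:H\ot_RM\to M\ot_RH,\qquad h\ot m\mapsto m\Rz\ot hm\Ro
\]
is an isomorphism from the tensor product comodule to the cofree comodule. It
is $A$-linear if $M$ is a relative module.
\end{lemma}

\begin{proof}
The map is well defined by \eqref{eq:comod}, and it is colinear because
$\gamma_R$ is multiplicative. Naturality in $M$ and $A$-linearity are read off
from the formula.

Suppose first that $M$ is an $\calH$-comodule. Since $S\inv s_L=s_R\theta$,
there is a bijection
\[
\sigma_M:M\ot_LH\to H\ot_RM,\qquad m\ot h\mapsto S\inv(h)\ot m .
\]
Put $\chi(m\ot_Rh)=h\,\sigma_M\tau_L(m)=hS\inv(m\Lo)\ot_Rm\Lz$. This is
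$R$-balanced because $S\inv s_R=t_R$. By \eqref{eq:compat} and \eqref{eq:Sinv},
\begin{align*}
\psi_M\chi(m\ot h)&=m\Rz\ot hS\inv({m\Ro}\dii)\,{m\Ro}\di
=m\Rz\ot h\,t_R\pi_R(m\Ro)=m\ot h,\\
\chi\psi_M(h\ot m)&=h\,{m\Lo}\uii S\inv({m\Lo}\ui)\ot m\Lz
=h\,t_L\pi_L(m\Lo)\ot m\Lz=h\ot m .
\end{align*}
So $\psi_M$ is bijective for $\calH$-comodules, and in particular for cofree
comodules.

An arbitrary $\calH_R$-comodule $M$ is identified by $\tau_R$ with the kernel
of the morphism of cofree comodules
$\tau_R\ot_RH-M\ot_R\gamma_R:M\ot_RH\to(M\ot_RH)\ot_RH$. The functors
$H\ot_R-$ and $-\ot_RH$ are exact and $\psi$ is natural, so $\psi_M$ is
bijective as well.
\end{proof}

This also gives \cite[Lemma 3.3]{Galois} in our setting.

\begin{lemma}\label{lem:LR}
The $\calH_L$-coinvariants of $A$ are the elements of $B$. The canonical maps
\begin{align*}
\can_R&:A\ot_BA\to A\ot_RH,\qquad a\ot a'\mapsto a\,{a'}\Rz\ot{a'}\Ro,\\
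\can_L&:A\ot_BA\to A\ot_LH,\qquad a\ot a'\mapsto a\Lz a'\ot a\Lo
\end{align*}
satisfy $\can_R=\Theta\circ\can_L$ for a bijection $\Theta$.
\end{lemma}

\begin{proof}
Let $\Theta=\psi_A\sigma_A$. We have
$\sigma_A(a\Lz a'\ot a\Lo)=\psi_A\inv(a\ot1)\,a'$, and $\psi_A$ is $A$-linear.
Hence
\[
\Theta(a\Lz a'\ot a\Lo)=(a\ot1)a'=a\,{a'}\Rz\ot{a'}\Ro .
\]
In particular $\Theta\tau_L(a)=a\ot_R1$. Since also
$\Theta(a\ot_L1)=\tau_R(a)$, both claims follow.
\end{proof}

The extension is \emph{$\calH_R$-Galois} if $\can_R$ is bijective, and
\emph{$\calH_L$-Galois} if $\can_L$ is. By Lemma~\ref{lem:LR},
$B\op\subset A\op$ is an $\calH\op$-extension. Passing to it interchanges the
two coactions and, up to the flip of $A\ot_BA$, the two canonical maps.

Relative modules are the right comodules of the $A$-coring $C=A\ot_RH$, with
coproduct $A\ot_R\gamma_R$ and counit $A\ot_R\pi_R$, through
$M\ot_AC\cong M\ot_RH$; see \cite{BCM}. The left $A$-module $C$ is finitely
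generated and projective. So Section~\ref{ss:dual} gives
\[
\M^H_A=\M_\Lambda,\qquad\text{where }\Lambda={}^*C .
\]
The morphisms $A\to M$ in this category are the maps $a\mapsto ma$ with
$m\in M\co$. Thus $(-)\co=\Hom_\Lambda(A,-)$ is right adjoint to $-\ot_BA$,
with counit
\[
\varepsilon_M:M\co\ot_BA\to M,\qquad m\ot a\mapsto ma .
\]
If $c\in C\co$, then applying $\pi_R$ to the middle factor of
$(A\ot_R\gamma_R)(c)=c\ot_R1$ shows that $c\in A\ot1$. Hence
$C\co=A\ot1\cong A$, and under this identification
\begin{equation}\label{eq:can}
\varepsilon_C=\can_R .
\end{equation}

\section{A Kreimer--Takeuchi type theorem}\label{sec:KT}

We regard $\sH={}_R\Hom(H,R)$ as an $\calH_R$-comodule, as in
Section~\ref{ss:dual}. For $\phi\in\sH$ and $x\in H$, equation
\eqref{eq:regular} reads
\begin{equation}\label{eq:dualcoact}
\phi\Ro\,t_R(\phi\Rz(x))=x\ui s_R(\phi(x\uii)).
\end{equation}

\begin{lemma}\label{lem:ev}
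The formula $\ev(S(x)\ot\phi)=\phi(x)$ defines a surjective morphism of
$\calH_R$-comodules $\ev:H\ot_R\sH\to R$.
\end{lemma}

\begin{proof}
By \eqref{eq:left}, \eqref{eq:dualcoact} and \eqref{eq:tak}, the left
$R$-action on $\sH$ is
\[
(r\phi)(x)=\phi\Rz(x)\,\pi_R(s_R(r)\phi\Ro)
=\pi_R(s_R(r)x\ui)\,\phi(x\uii)=\phi(t_R(r)x).
\]
As $S(x)s_R(r)=S(t_R(r)x)$, the map $\ev$ is well defined. It is right
$R$-linear and sends $1\ot\pi_R$ to $1$, so it is surjective. By \eqref{eq:S},
the coaction sends $S(x)\ot\phi$ to $S(x\dii)\ot\phi\Rz\ot S(x\di)\phi\Ro$. The
image of this element under $\ev\ot_RH$, in $R\ot_RH\cong H$, is
\begin{align*}
S(x\di)\,\phi\Ro\,t_R(\phi\Rz(x\dii))
&=S(x\di)\,{x\dii}\ui\,s_R(\phi({x\dii}\uii))&&\text{by \eqref{eq:dualcoact}}\\
&=S({x\ui}\di)\,{x\ui}\dii\,s_R(\phi(x\uii))&&\text{by \eqref{eq:mixed}}\\
&=s_R\big(\pi_R(x\ui)\phi(x\uii)\big)=s_R(\phi(x))&&\text{by \eqref{eq:S}.}
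\end{align*}
Thus $\ev$ is colinear.
\end{proof}

\begin{prop}\label{prop:gen}
If $\can_R$ is surjective, then $M=M\co A$ for every relative module $M$.
\end{prop}

\begin{proof}
Let $N=\sH\ot_RM$. Given $h\in H$, write $1\ot h=\can_R(\sum_ia_i\ot a_i')$.
Then
\[
n\ot h=\sum_i(na_i\ot1)\,a_i'\qquad\text{for all }n\in N,
\]
so the cofree relative module $N\ot_RH$ is generated over $A$ by coinvariants.
By Lemmas \ref{lem:psi} and~\ref{lem:ev},
\[
N\ot_RH\ \xrightarrow{\ \psi_N\inv\ }\ H\ot_R\sH\ot_RM
\ \xrightarrow{\ \ev\ot_RM\ }\ R\ot_RM\cong M
\]
is a surjective morphism of relative modules. It takes coinvariants to
coinvariants, and the claim follows.
\end{proof}

The next lemma is the classical argument of Morita theory for a generator. It
appears in this form in \cite{CVW}.

\begin{lemma}\label{lem:morita}
If $\varepsilon_\Lambda$ is surjective, then $\varepsilon_M$ is bijective for
every relative module $M$, and $A$ is a finitely generated projective left
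$B$-module.
\end{lemma}

\begin{proof}
Write $1_\Lambda=\sum_{i=1}^nq_ia_i$ with $q_i\in\Lambda\co$ and $a_i\in A$.
For $m\in M$, the map $f\mapsto m\act f$ is a morphism $\Lambda\to M$.
Therefore
\[
m\act q_i\in M\co\qquad\text{and}\qquad m=\sum_i(m\act q_i)a_i .
\]
For $M=A$, this says that the $a_i$ and the left $B$-linear maps
$-\act q_i:A\to B$ form a finite dual basis. In general it says that
$m\mapsto\sum_i(m\act q_i)\ot_Ba_i$ is a right inverse of $\varepsilon_M$. This
map is also a left inverse. Indeed, for $m\in M\co$ the map $a\mapsto ma$ is
$\Lambda$-linear, so
\[
\sum_i\big((ma)\act q_i\big)\ot_Ba_i=\sum_im(a\act q_i)\ot_Ba_i=m\ot_Ba .
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:KT}
If one of $\can_R$ and $\can_L$ is surjective, then both are bijective, and $A$
is finitely generated and projective as a left and as a right $B$-module.
\end{cor}

\begin{proof}
Both maps are surjective by Lemma~\ref{lem:LR}. Proposition~\ref{prop:gen}
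shows that $\varepsilon_\Lambda$ is surjective. By Lemma~\ref{lem:morita} and
\eqref{eq:can}, $\can_R$ is bijective and the left $B$-module $A$ is finitely
generated and projective. The same argument for $B\op\subset A\op$ gives the
other two claims.
\end{proof}

This contains \cite[Corollary 4.3]{Galois}. The hypothesis
$(A\ot_kA)\co=A\ot_kB$ made in its first part is not needed.

\section{Morita theory and the Galois criteria}\label{sec:Morita}

To state the theorem in the terms of \cite{Galois}, we write $\Lambda$ as a
smash product. Since $H$ is a finitely generated projective left $R$-module,
there is a bijection
\[
\sH\ot_RA\to\Lambda,\qquad
\phi\ot a\mapsto\phi\ltimes a=\big(a'\ot h\mapsto a'\phi(h)a\big).
\]
Put $\phi\cdot a=a\Rz\phi(a\Ro)$. The dual bialgebroid $\sH$ has the product
$\phi'\phi=\phi*\phi'$, and its coproduct is determined by
$\phi(xy)=\phi\dii\big(t_R(\phi\di(x))y\big)$. The value of
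$(\phi\ltimes a)*(\phi'\ltimes a')$ at $1\ot h$ is $a\Rz\phi'(xa\Ro)a'$, where
$x=h\ui s_R(\phi(h\uii))$. By \eqref{eq:comod} this equals
$\phi'\di(x)(\phi'\dii\cdot a)a'$. Hence
\[
(\phi\ltimes a)*(\phi'\ltimes a')=\phi'\di\phi\ltimes(\phi'\dii\cdot a)a' ,
\]
that is, $\Lambda$ is the smash product $\sH\ltimes A$. Its right action on $A$
is the algebra anti-homomorphism
\begin{equation}\label{eq:actR}
\sH\ltimes A\to{}_B\End(A),\qquad
\phi\ltimes a\mapsto\big(a'\mapsto(\phi\cdot a')a\big),
\end{equation}
and $\varepsilon_\Lambda$ is the connecting map of the associated Morita
context,
\[
\mu_R:(\sH\ltimes A)^{\mathrm{co}\calH_R}\ot_BA\to\sH\ltimes A,\qquad
\Big(\sum_i\phi_i\ltimes a_i\Big)\ot a'\mapsto\sum_i\phi_i\ltimes a_ia' .
\]

The left-handed objects come from the $\calH\op$-extension $B\op\subset A\op$.
Its relative modules form the category ${}_A\M^H$ of left $A$-modules with an
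$\calH_L$-coaction such that $\tau_L(am)=a\Lz m\Lz\ot_La\Lo m\Lo$. The opposite
of its ring $\Lambda$ is the smash product $\lH\ltimes A$, where
$\lH={}_L\Hom(H,L)$. With $a\cdot\phi=a\Lz\cdot\phi(a\Lo)$, the two maps above
become the algebra homomorphism
\begin{equation}\label{eq:actL}
\lH\ltimes A\to\End_B(A),\qquad
\phi\ltimes a\mapsto\big(a'\mapsto a(a'\cdot\phi)\big)
\end{equation}
and
\[
\mu_L:A\ot_B(\lH\ltimes A)^{\mathrm{co}\calH_L}\to\lH\ltimes A,\qquad
a'\ot\Big(\sum_i\phi_i\ltimes a_i\Big)\mapsto\sum_i\phi_i\ltimes a'a_i .
\]

We arrive at \cite[Theorem 5.4]{Galois}, with ``finitely generated'' inserted
in (b) and (b$'$).

\begin{theorem}\label{thm:main}
For an extension $B\subset A$ by a finitely generated projective Hopf algebroid
$\calH$ with a bijective antipode, the following ten conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $B\subset A$ is $\calH_R$-Galois.
\item[\rm(b)] The left $B$-module $A$ is finitely generated and projective, and
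\eqref{eq:actR} is bijective.
\item[\rm(c)] $A$ is a generator of the category of right
$\sH\ltimes A$-modules.
\item[\rm(d)] The coinvariants functor $\M^H_A\to\M_B$ is fully faithful.
\item[\rm(e)] $\mu_R$ is surjective.
\item[\rm(a$'$)] $B\subset A$ is $\calH_L$-Galois.
\item[\rm(b$'$)] The right $B$-module $A$ is finitely generated and projective,
and \eqref{eq:actL} is bijective.
\item[\rm(c$'$)] $A$ is a generator of the category of left
$\lH\ltimes A$-modules.
\item[\rm(d$'$)] The coinvariants functor ${}_A\M^H\to{}_B\M$ is fully
faithful.
\item[\rm(e$'$)] $\mu_L$ is surjective.
\end{itemize}
When they hold, $\mu_R$ and $\mu_L$ are bijective.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). The images of the morphisms $A\to M$ add up to $M\co A$,
which is $M$ by Proposition~\ref{prop:gen}.

(c)$\Rightarrow$(e). Since $A$ generates $\Lambda$, we have
$\Lambda=\Lambda\co A$, which is the image of $\mu_R=\varepsilon_\Lambda$.

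(e)$\Rightarrow$(d). By Lemma~\ref{lem:morita} the counit $\varepsilon$ is
invertible, which is equivalent to (d). In particular $\mu_R$ is bijective.

(d)$\Rightarrow$(a). The map $\can_R=\varepsilon_C$ is a component of the
counit.

(a)$\Leftrightarrow$(b). Under either condition the left $B$-module $A$ is
finitely generated and projective, in case (a) by Corollary~\ref{cor:KT}. So
$\can_R$ is a map between finitely generated projective left $A$-modules, and
it is bijective if and only if its transpose is. This transpose,
$\Lambda\to{}_A\Hom(A\ot_BA,A)\cong{}_B\End(A)$, is the map \eqref{eq:actR}.

Applied to $B\op\subset A\op$, what we have proved shows that (a$'$)--(e$'$)
are equivalent and make $\mu_L$ bijective. Finally, (a) and (a$'$) are
equivalent by Lemma~\ref{lem:LR}.
\end{proof}

The wording of (b) and (b$'$) in \cite{Galois}, without finite generation, is
inherited from \cite{CVW}. The relevant proof there (Proposition 3.6,
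$4)\Rightarrow1)$, in the arXiv version) forms a sum in the dual ring over a
dual basis of $A$ which may be infinite. The implication itself fails, already
for a group algebra of dimension two.

\begin{ex}\label{ex:counter}
Let $k$ be a field. Let $A$ be the algebra of matrices over $k$, indexed by
$\{0,1,2,\dots\}$, with finitely many non-zero entries in each row. Write
$e_{ij}$ for the matrix units, and put $p=e_{00}$ and $q=1-p$. The grading
\[
A_0=pAp\oplus qAq,\qquad A_1=pAq\oplus qAp
\]
makes $A$ a comodule algebra for $H=k[\mathbb Z/2]$, with coinvariants
$B=A_0=k\times qAq$. As a left $B$-module, $A=pA\oplus qA$, where the first
factor of $B$ acts on $pA$ and the second on $qA$.

The summand $pA$ is the vector space of finitely supported rows. It has
infinite dimension, and each of its linear endomorphisms is right
multiplication by a unique element of $A$. For $x\in qA$, the identity
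$1=q+e_{01}e_{10}$ gives
\[
x=(xq)\,q+(xe_{01})\,e_{10},\qquad\text{with }xq,\ xe_{01}\in qAq .
\]
So $qA$ is a projective $qAq$-module, and an endomorphism $F$ of it is right
multiplication by $qF(q)+e_{01}F(e_{10})$. This multiplier is unique because
$AqA=A$. Altogether, the left $B$-module $A$ is projective but not finitely
generated, and its endomorphisms are the maps $x\mapsto pxc+qxd$, for unique
$c,d\in A$.

Let $\delta_0,\delta_1$ be the basis of $\sH$ dual to the group elements. The
map \eqref{eq:actR} sends $\delta_0\ltimes a+\delta_1\ltimes a'$ to
\[
x\mapsto x_0a+x_1a'=px(pa+qa')+qx(qa+pa'),
\]
where $x_0,x_1$ are the homogeneous components of $x$. Since
$(a,a')\mapsto(pa+qa',\,qa+pa')$ is an involution of $A\times A$, the map
\eqref{eq:actR} is bijective. Thus (b) holds once ``finitely generated'' is
omitted.

However, the extension is not Galois. Surjectivity of $\can_R$ would give
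$1\in AA_1\subseteq ApA$, and all matrices in $ApA$ have finite rank. So all
ten conditions of Theorem~\ref{thm:main} fail.

Condition (b$'$) fails even with ``finitely generated'' omitted. The direct
summand $Ap$ of the right $B$-module $A$ is the space of all columns, and the
image of \eqref{eq:actL} acts on it by left multiplication with matrices. A
non-zero linear endomorphism of $Ap$ which kills the finitely supported columns
is not of this form, so \eqref{eq:actL} is not surjective. The extension
$B\op\subset A\op$ is an example with the roles of (b) and (b$'$) exchanged.
\end{ex}

\end{document}
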